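# Conserved Dynamics and Critical Roughness in Spontaneous Imbibition: A Moving Boundary Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rise of a liquid from a reservoir into a strip with quenched capillary disorder is studied in a lattice moving boundary model. Liquid is conserved and diffuses through the bulk. The front has a line tension and does not recede. The transport is neither linearised nor taken to be quasistatic. For strips narrower than the wetted height by a power, it is proved that the front obeys Washburn's law $H\asymp t^{1/2}$. It is also proved that the roughness exponent $\chi$, measured in the recurrent pauses between avalanches, equals the static exponent $\zeta$ of a quenched Edwards–Wilkinson line at its depinning threshold. For lateral sizes between $H^{1/2}$ and $H^{\zeta/2}$, the roughness saturates at the length $H^{1/2}$ and the growth exponent is $\beta=\zeta/4$. The bound $\beta\ge\zeta/4$ extends to wide strips. The mean square slope diverges, so the scaling is anomalous. Exponents are defined as upper limits, and no scaling hypothesis is used.

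## 1 Introduction

An elastic line pushed through a random medium stays pinned up to a threshold force, at which it is rough on all scales [1]. For harmonic elasticity in 1+1 dimensions, the quenched Edwards–Wilkinson (QEW) case, simulations give the roughness exponent $\zeta=1.250(5)$ [2].

In spontaneous imbibition the force on the line is set by the flow that feeds it. Dubé, Rost, Elder, Alava, Majaniemi and Ala-Nissila [3] described this coupling by a conserved phase field. From a linearised interface equation they obtained a lateral cutoff $\xi_\times\sim H^{1/2}$, where $H$ is the height of the front. Their simulations gave $\chi\approx1.25$ and a width growing as $t^{\chi/4}$. They suggested that the agreement with the QEW value arises because the slowing front approaches depinning. The subject is reviewed in [4].

Later work did not settle this suggestion. Simulations gave $\chi=1.35\pm0.05$ for forced flow [5] and $\chi=1.50\pm0.02$ for slow spontaneous fronts [6]. It has been argued that $3/2$ is exact in the limit of vanishing speed [7]. Models of rough Hele-Shaw cells either assume quasistatic driving [8] or treat finite rates numerically [9].

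The usual tool for local interfaces is the no-passing rule [10], on which proofs of pinning also rest [11]. A moving boundary problem with surface tension has no such comparison principle [12]. An avalanche lowers the chemical potential around it and can stop other parts of the front. Moreover, the speed of the front and the gradient that flattens it are both of order $1/H$, so the first cannot be sent to zero at a fixed value of the second.

This paper proves the suggestion of [3] for a sharp interface version of that model with a non-receding front. The main observation is that the largest value reached so far by the chemical potential at a given height is a convex function of the height. Shortly before this record is raised, the nearby front must be almost at rest.

Section 2 defines the model and states the results, and Section 3 proves them. Section 4 relates them to simulations and describes what remains open. The Appendices contain the static estimates.

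## 2 Moving Boundary Model of Imbibition

### 2.1 Definition of the model

The sample has $L$ periodic columns $x$ and rows $y=0,1,2,\dots$. Column $x$ is wet up to the real height $h(x,t)$. The chemical potential $u(x,y,t)$ is interpolated linearly between rows. The equations of motion are

$$\partial_tu=\nabla^2u-q,\qquad q=m\,\dot h(x)\,\bigl(1-|y-h(x)|\bigr)_+\qquad(y\ge1),\tag{1}$$

$$\dot h(x)=b\,\bigl[u(x,h(x))+h''(x)-a(x,h(x))\bigr]_+ .\tag{2}$$

Here $\nabla^2$ is the five-point Laplacian, $h''(x)=h(x+1)-2h(x)+h(x-1)$, and $m,b>0$ are arbitrary constants. The reservoir imposes $u(x,0,t)=u_0$. Initially $h=0$, and $u=u_\infty$ for $y\ge1$.

Equation (1) describes conserved transport with equal mobilities in both phases, as in [3], and $m$ is the miscibility gap. The bracket in Eq. (2) is the departure from the Gibbs–Thomson condition, with unit line tension and with $a=-\alpha$ in the notation of [3]. Taking its positive part represents strong contact angle hysteresis.

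The columns of the quenched field $a$ are independent. In column $x$, the field interpolates linearly between independent, identically distributed values at the nodes $\mathbb Z+o_x$, with $o_x$ uniform on $[0,1]$. These values satisfy $|a|\le A$ and have a density whose square root lies in $H^1(\mathbb R)$. The strength of the disorder is arbitrary. The right-hand sides of Eqs. (1) and (2) are locally Lipschitz with linear growth, so there is a unique global solution.

It is assumed that

$$u_\infty<f_c<u_0,\tag{3}$$

where $f_c$ is the depinning threshold constructed in Appendix A. Since $f_c>\langle a\rangle$, the dry phase may start at its mean coexistence potential $u_\infty=\langle a\rangle$.

An event is said to hold *with overwhelming probability* (w.o.p.) if its failure probability decays faster than any power of the large parameter. Positive constants $c,C$ may change from line to line.

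### 2.2 Pinned lines and the depinning exponent

A function $g$ on an integer interval $I=[x_0,x_1]$ is *$f$-pinned* if

$$g''(x)+f\le a(x,g(x))\tag{4}$$

at every interior point. The minimum of two functions satisfies Eq. (4) at $x$ as soon as the one that is smaller at $x$ does.

For an affine function $\lambda$ there is therefore a lowest $f$-pinned function whose end values are at least those of $\lambda$. This *clamped line* $g[I,\lambda,f]$ is where a QEW line with fixed ends stops when pushed from below. It equals $\lambda$ at the ends, increases with $\lambda$ and $f$, and depends only on the interior columns.

The shear $a(x,y)\to a(x,y+\varphi(x))$ preserves the law of the medium for every deterministic $\varphi$. This is the statistical tilt symmetry [1]. Write $g_\ell=g[[0,\ell],0,f_c]$. For $|I|=\ell$ the symmetry gives

$$g[I,\lambda,f](x)\ \overset{\rm law}{=}\ \lambda(x)+\tfrac12(f-f_c)(x-x_0)(x_1-x)+g_\ell(x-x_0).\tag{5}$$

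With $\|g\|=\max|g|$, the depinning roughness exponent is defined as

$$\zeta=\limsup_{\ell\to\infty}\frac{\ln\langle\|g_\ell\|\rangle}{\ln\ell}.\tag{6}$$

It depends only on the law of $a$.

**Lemma 1.** *One has $1\le\zeta\le3/2$. For every $\gamma>0$, $\|g_\ell\|\le\ell^{\zeta+\gamma}$ w.o.p.*

The two bounds are those expected from [1,13] and [14], and no novelty is claimed for their values.

Given $I$, $\lambda$, $M\ge1$ and $\delta\ge0$, define the *tube event* by two conditions:

1. Some $(f_c-\delta)$-pinned function on $I$ stays within $M$ of $\lambda$.
2. $g[I,\lambda+M,f_c+\delta]\ge\lambda-M$ on $I$.

**Lemma 2.** *Let $|I|=\ell\ge2$ and $\delta\ell^2\le M$. The tube event has probability at most $1-\frac12P(\|g_\ell\|>3M)$. There is a constant $c_0>0$ such that its probability is at most $2/3$ when $M\le c_0\ell$.*

Both lemmas are proved in the Appendices.

### 2.3 Correlation length and roughness

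Let $T$ be the duration of the experiment. The size $L$ may depend on $T$. Put

$$\xi=T^{1/4},\qquad L_*=\max(\xi^\zeta,L/2),\qquad \xi_L=\bigl(T^{1/2}/L_*\bigr)^{1/(2-\zeta)}.\tag{7}$$

Thus $\xi_L\le\xi$, with equality for $L\le2\xi^\zeta$.

Let $H(t)$ be the mean height and $W(t)=\max h-\min h$ the total width. The roughness on an interval $I$ is

$$w(I,t)=\min_{\lambda\ \rm affine}\ \max_I|h-\lambda| .$$

Removing the tilt makes $w\sim|I|^\chi$ measure the global exponent even when $\chi>1$.

**Theorem 1.** *Let $0<\varepsilon<1/4$ and $\xi\le L\le T^{1/2-\varepsilon}$. W.o.p., for all $t\in[\varepsilon T,T]$ and all $x$,*

$$c\sqrt t\le h(x,t)\le C\sqrt t,\qquad W(t)\le T^\varepsilon L_* .$$

**Theorem 2.** *In the same setting fix $0<\kappa\le1/4$. There is an unbounded deterministic set $\mathcal T(\kappa,\varepsilon)$, containing all large $T$ if Eq. (6) is a limit, such that the following holds w.o.p. For every $y\in[H(T)/2,H(T)]$ there is a time $t\in[cT,T]$, with $|H(t)-y|\le T^\varepsilon L_*$, at which*

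*(a) $w(I,t)\le|I|^\zeta\,T^\varepsilon$ for every interval with $|I|\le\xi_L$;*

*(b) $w(I,t)\ge|I|^\zeta\,T^{-\varepsilon}$ for every interval with $|I|=\lfloor T^\kappa\rfloor\le\xi_L$, provided $T\in\mathcal T(\kappa,\varepsilon)$;*

*(c) $\displaystyle\frac1L\sum_x\bigl(h(x+1)-h(x)\bigr)^2\ge\frac{c\,\ln T}{(\ln\ln T)^2}$.*

**Theorem 3.** *Let $\xi\le L\le T^k$ with any fixed $k$. For $T\in\mathcal T(1/4,\varepsilon)$, w.o.p. $\max_{t\le T}W(t)\ge T^{\zeta/4-\varepsilon}$.*

Take $\xi\le L\le2\xi^\zeta$. The roughness then grows as $r^\zeta$ up to $r=\xi$, and the width of the whole sample is no larger than $\xi^{\zeta+o(1)}$. In this sense

$$\chi=\zeta,\qquad\xi_\times=H^{1/2},\qquad\beta=\zeta/4.\tag{8}$$

## 3 Analysis of the Front

Fix $\gamma=\min(\varepsilon,\kappa)/20$ and take $T$ large. Two cases are treated together.

- **(N)** For Theorems 1 and 2, set $\rho=\lceil T^\gamma L_*\rceil$. Then $L\le\rho$.
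- **(F)** For Theorem 3, set $\rho=\lceil T^\gamma\xi^\zeta\rceil$. One may assume $W(t)\le\rho/20$ for all $t\le T$, since otherwise the theorem holds.

In both cases $T^\gamma\xi^\zeta\le\rho\le T^{1/2-\gamma}$. Define

$$\delta_0=\rho/\sqrt T,\qquad t_0=\rho\sqrt T,\qquad\Lambda=\ln^2T.$$

Note that $\sqrt{t_0}\ge\rho\,T^{\gamma/2}$.

Consider all clamped lines of length $\ell\le\xi$, with integer end values of modulus at most $T$, and with forces $f\in f_c+T^{-1/2}\mathbb Z$, $|f-f_c|\le1$. There are polynomially many. W.o.p. they all satisfy

$$\bigl\|g[I,\lambda,f]-\lambda-\tfrac12(f-f_c)(x-x_0)(x_1-x)\bigr\|\le\ell^\zeta\,T^{\gamma/2}.\tag{9}$$

For $\ell\ge T^{\gamma/5}$ this follows from Eq. (5) and Lemma 1. For smaller $\ell$ it follows from the deterministic bound $\|g_\ell\|\le A\ell^2$ of Appendix A. Sections 3.1–3.3 use no property of the medium other than Eq. (9).

### 3.1 Barriers

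**Lemma 3.** *Let $g>0$ be $f$-pinned on $I$, and let $u(x,g(x),s)<f$ for all $s\le t$ and all interior $x$. If $h(\cdot,t)\le g$ at the ends of $I$, then $h(\cdot,t)\le g$ on $I$.*

*Proof.* Since $h$ is nondecreasing, the inequality at the ends holds at all earlier times. At a first interior contact one has $h''\le g''$, so the bracket in Eq. (2) is negative. It was then negative shortly before, and the column was at rest. This contradicts the contact being the first. ∎

**Lemma 4.** *(i) Let $y\in(\rho,T]$ be an integer. If $u<f_c-\delta_0$ at all heights above $y-\rho$ up to time $t$, then $\max h(t)<y$.*

*(ii) Let $t\le T$ and $\min h(t)\le T$. There is no $x_0$ such that Eq. (4), with $g=h(\cdot,t)$ and $f=f_c+\delta_0$, holds at all columns with $|x-x_0|\le\rho$ and $h(x)\le\min h+\rho$.*

*Proof.* Consider clamped lines of length $2\lfloor\xi/2\rfloor$ with both ends at an integer height $p$, at the forces $f_c\pm\delta_0$. By Eq. (9) they stay within $\rho/2$ of $p$. Their midpoints lie above $p+\rho/10$ and below $p-\rho/10$, respectively.

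(i) At the first time that $\max h=y$, centre the sagging line with $p=y$ at a maximum of $h$. Lemma 3 gives a contradiction.

(ii) Take the bulging line $g$ with $p=\lfloor\min h\rfloor$. Centre it at a minimum of $h$ in case (N), and at $x_0$ in case (F). Wherever $h\le g$ the hypothesis applies, so $\min(h,g)$ is pinned. Minimality of $g$ gives $h\ge g$. The height at the centre thus exceeds $p+\rho/10$, which is impossible in either case. ∎

Let $u^0(y,t)$ solve Eq. (1) with $q=0$. It increases with $t$. The standard estimates for a random walk absorbed at the origin give

$$u^0-u_\infty\le Ct/y^2,\qquad u_0-u^0\le Cy/\sqrt t,\qquad\partial_tu^0\le C/y^2.\tag{10}$$

The depletion $D=u^0-u$ solves the heat equation with source $q$ and zero initial and boundary data. Hence $D\ge0$. Lemma 4(i), with Eqs. (3) and (10), now gives

$$\max h(t)\le C\sqrt t\qquad(t_0\le t\le T).\tag{11}$$

**Lemma 5.** *One has $\min h(t_0)\ge c\sqrt{t_0}$.*

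*Proof.* Let $D^*(x_0,t)$ be the maximum of $D$ over $|x-x_0|\le\rho$ and $y\le\eta\sqrt{t_0}$. The heat kernel at time $s$ is a product of two factors.

- The lateral factor, maximised over $|x-x_0|\le\rho$ and summed over $x_0$, is at most $1+C\rho/\sqrt{1+s}$.
- The vertical factor is at most $C\min\{(1+s)^{-1/2},y/s\}$, and hence also at most $Cy^{1/2}s^{-3/4}$.

By Eq. (11), the total source up to time $t_0$ is at most $CL\sqrt{t_0}$. The average of $D^*$ over $x_0$ and $t\in[t_0/2,t_0]$ is therefore at most

$$C\,t_0^{-1/2}\bigl(\sqrt{\eta\,t_0}+\rho\ln T\bigr)=C\sqrt\eta+o(1).$$

The same average of $\sum_{|x-x_0|\le\rho}\dot h(x)$ is at most $C\rho/\sqrt{t_0}=o(1)$.

For some $x_0$ and $t$, one thus has $u\ge u_0-C\sqrt\eta$ throughout the region and $\dot h=o(1)$ in its columns. Fix $\eta$ small. By Eqs. (2) and (3), the part of the front inside the region is $(f_c+\delta_0)$-pinned. Lemma 4(ii) then excludes $\min h(t)\le\eta\sqrt{t_0}/2$. ∎

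### 3.2 Records of the chemical potential

The early stage of the rise is removed by delaying the reservoir. Set $u^0=u_\infty$ at negative times and define

$$\tilde u(x,y,t)=u^0(y,t-t_0)-D(x,y,t).$$

This function solves Eq. (1) with the same $q$. By Eq. (10),

$$0\le u-\tilde u\le Ct_0/y^2.\tag{12}$$

The *record potential* is

$$V(y,t)=\max_x\ \max_{0\le s\le t}\ \tilde u(x,y,s).$$

It satisfies $u_\infty\le V\le u^0(y,t-t_0)$. Put $f_1=(u_\infty+f_c)/2$.

**Lemma 6.** *Let $t\le T$ and $t-t_0\ge c_1t$. Then $V(\cdot,t)$ is convex and nonincreasing. With constants depending on $c_1$,*

$$V(y,t)-V(y+1,t)\le C/\sqrt t,\tag{13}$$

$$V(y,t)-V(y+1,t)\ge c/\sqrt t\quad\text{if }V(y,t)\ge f_1,\tag{14}$$

$$V(y,t+s)-V(y,t)\le C\sqrt{s/t}.\tag{15}$$

*Proof.* Suppose $y\ge1$ and $V(y,t)>u_\infty$. At a point $(x,s)$ attaining this maximum, $\nabla^2\tilde u=\partial_t\tilde u+q\ge0$. Each of the four neighbouring values is at most $V$ in its row. Hence the second difference in $y$ satisfies $V''(y,t)\ge0$. Where $V=u_\infty$ this is obvious. Being bounded and convex, $V$ is nonincreasing.

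By Eq. (10), $V\le(u_\infty+f_1)/2$ at some height $C\sqrt t$. Convexity then gives Eq. (14).

Summing the equation for $D$ over all sites gives

$$\int_0^t\sum_xD(x,1,s)\,ds\le m\sum_xh(x,t)\le CL\sqrt t.$$

Averaging $\tilde u(x,1,s)$ over $x$ and $s\in[t_0,t]$, and using Eq. (10), one finds $(t-t_0)(u_0-V(1,t))\le C\sqrt t$. Convexity gives Eq. (13), and also $\sum_yV''\le C/\sqrt t$.

Free diffusion for a time $s$ raises the profile $V(\cdot,t)$ by the heat potential of $V''$. The vertical kernel is at most $C/\sqrt s$, so this rise is at most $C\sqrt{s/t}$. Since $q\ge0$, the freely diffusing profile stays above $\tilde u$. This proves Eq. (15). ∎

The next lemma replaces the quasistatic approximation.

**Lemma 7.** *Let $z=(x_0,y)$ with $y\ge c\sqrt{t_0}$, and suppose that $\tilde u(z,\tau)=V(y,\tau)\ge f_c$ at a time $\tau\le T$. Fix $K\ge1$ and let $2\le r=o(y)$. Then there is a time $t\in[\tau-2r^2,\tau-r^2]$ at which the front satisfies Eq. (4) with*

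$$f=V(y,\tau)-C_K\,r\ln T/y$$

*at all columns with $|x-x_0|\le Kr$ and $|h(x)-y|\le Kr$.*

*Proof.* By Eq. (10), $\tau-t_0\ge cy^2\ge ct_0$. Lemma 6 therefore applies throughout $[\tau-3r^2,\tau]$. Extend all fields periodically to the half-plane.

On this time interval the gap $\Gamma=V(\cdot,\tau)-\tilde u$ is nonnegative and satisfies

$$(\partial_t-\nabla^2)\Gamma=q-V'',\qquad\Gamma(z,\tau)=0.$$

Let $\hat\Gamma$ have the same initial and boundary data but the source $q$ alone. As in the proof of Eq. (15),

$$\Gamma\le\hat\Gamma\le\Gamma+E,\qquad E=Cr/y.$$

In particular $\hat\Gamma(z,\tau)\le E$.

Let $B$ be the square of half-side $3Kr$ about $z$, and put $Q=\sum_Bq$. Split $\hat\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ is generated from zero data by the sources in $B$. Both parts are nonnegative, so both are at most $E$ at $(z,\tau)$.

The part $\Gamma_2$ solves the homogeneous heat equation in $B$. The parabolic Harnack inequality on $\mathbb Z^2$ [15] states that such a nonnegative solution, on the square of half-side $2Kr$ and at times in $[\tau-2r^2,\tau-r^2]$, is at most $C_K$ times its value at $(z,\tau)$. Thus $\Gamma_2\le C_KE$ there.

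For times between $r^2$ and $3r^2$, the heat kernel from $B$ to $z$ is at least $c_K/r^2$. The bound $\Gamma_1(z,\tau)\le E$ therefore gives

$$\int_{\tau-3r^2}^{\tau-r^2}Q\,ds\le C_Kr^2E.$$

The kernel is also everywhere at most $C/(1+s)$. Hence the mean of $Q+\max\Gamma_1$ over $[\tau-2r^2,\tau-r^2]$ is at most $C_KE\ln T$. Choose a time $t$ at which this sum does not exceed its mean.

In the stated columns one then has $m\dot h\le Q$. By Eqs. (12) and (13), also $u(x,h)\ge V(y,\tau)-C_KE\ln T$. Equation (2) completes the proof. ∎

### 3.3 Freely rising fronts

**Lemma 8.** *For $t_0\le t\le T$ and every integer $y\ge\min h(t)$,*

$$V(y,t)<\theta(y):=f_c+\rho\Lambda/y.$$

*Proof.* The statement holds at $t_0$. Suppose it first fails at a time $\tau$, in row $y$.

Since $\min h$ is nondecreasing, $V(y,s)<\theta(y)$ for all $s<\tau$. Hence $\tilde u(z,\tau)=V(y,\tau)=\theta(y)$ at some site $z$ of that row. Lemma 5 gives $y\ge c\sqrt{t_0}\gg\rho\Lambda$, so $\theta(y)=f_c+o(1)$. By Eqs. (10) and (13), $y\asymp\sqrt\tau$.

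Apply Lemma 7 with $r=\rho$ and an integer $K$ to be fixed below. Since $\Lambda\gg\ln T$, the front at the resulting time $t$ is $(f_c+\delta_0)$-pinned within distance $K\rho$ of $z$. Lemma 4(ii) excludes $\min h(t)\in[y-K\rho,y]$. Therefore $\min h(t)<y-K\rho$.

As $t<\tau$, the statement holds in row $y-K\rho$:

$$V(y-K\rho,t)<\theta(y-K\rho)=\theta(y)+o(\rho/\sqrt\tau).$$

Equations (14) and (15) now give

$$V(y,\tau)\le\theta(y)-\bigl(cK-C-o(1)\bigr)\rho/\sqrt\tau,$$

with $c$ and $C$ independent of $K$. For $K>C/c$ this is a contradiction. ∎

*Proof of Theorem 1.* Let $t\le T$ be at least a fixed positive fraction of $T$. Define $Y(t)$ by $V(Y,t)=f_c$. By Eqs. (10) and (13), $Y\asymp\sqrt T$.

Lemma 8 and Eq. (13) give $\min h\ge c\sqrt T$. Lemma 8 and Eq. (14) then give $\min h\ge Y-C\rho\Lambda$.

By Eqs. (12) and (14), $u<f_c-\delta_0$ above the height $Y+C\rho$ up to time $t$. Lemma 4(i) thus bounds the maximum, and

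$$|h(x,t)-Y(t)|\le C\rho\Lambda\quad\text{for all }x.\tag{16}$$

In case (N) one has $C\rho\Lambda\le T^\varepsilon L_*/2$ and $\rho\Lambda=o(\sqrt T)$, which proves the theorem. ∎

Let $y\le Y(T)$ be an integer of order $\sqrt T$, and let $\tau$ be the first time at which $V(y,\tau)=f_c$. Then $\tau\ge cT$, and the record is attained at time $\tau$ at some site $(x_0,y)$.

Apply Lemma 7 with $r=\rho\Lambda$. At the resulting time $t$, Eqs. (14)–(16) place all heights within $Cr$ of $y$, with $C$ independent of $K$. Take $K\ge C$ and put $\delta=\lceil\rho\Lambda^2\rceil/\sqrt T$. Lemma 7 and Eqs. (12) and (13) give two properties.

- **(Q1)** The front $h(\cdot,t)$ is $(f_c-\delta)$-pinned within distance $\rho$ of $x_0$. In case (N) this means everywhere.
- **(Q2)** Up to time $t$, $u<f_c+\delta$ at all heights above $\min h(t)-\rho$.

Such a time is called *quiet*. By Eq. (16), every height in $[H(T)/2,H(T)]$ lies within $C\rho\Lambda$ of $H(t)$ for some quiet time $t$. These are the times of Theorem 2.

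### 3.4 Spatial correlations

In case (F), read $\xi_L=\xi$. In both cases

$$\delta\le T^{2\gamma}\xi_L^{\,\zeta-2}.\tag{17}$$

*Proof of Theorem 2(a).* Round the end values of $h$ on $I$ down and up to integers, and let $\lambda_\mp$ be the corresponding affine functions. At a quiet time,

$$g[I,\lambda_-,f_c-\delta]\ \le\ h\ \le\ g[I,\lambda_+,f_c+\delta].\tag{18}$$

The left inequality follows from (Q1) and minimality. The right one follows from (Q2) and Lemma 3, because Eq. (9) keeps that line above $\min h-\rho$.

For $|I|=r\le\xi_L$, Eqs. (9), (17) and (18) give

$$w(I,t)\le1+\delta r^2/8+r^\zeta T^{\gamma/2}\le r^\zeta T^{3\gamma}.\qquad∎$$

The lower bounds must allow for the fact that the front chooses where to stop. They use the following observation.

> If at a quiet time $|h-\lambda|\le M$ on an interval of length at most $\xi$ covered by (Q1), then the tube event holds there.

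Indeed, $h$ itself supplies condition 1. For condition 2, monotonicity and Eq. (9) keep $g[I,\lambda+M,f_c+\delta]$ above $\min h-\rho$. By (Q2) and Lemma 3, this line lies above $h\ge\lambda-M$.

*Proof of Theorem 2(b).* Call $\ell$ *regular* if $\langle\|g_\ell\|\rangle\ge\ell^{\zeta-\gamma}$. Put $r=\lfloor T^\kappa\rfloor$. Let $\mathcal T(\kappa,\varepsilon)$ consist of those $T$ for which some regular $\ell$ lies in $[rT^{-7\gamma},rT^{-6\gamma}]$. By Eq. (6), this set has the stated properties.

For such an $\ell$ take $M=\ell^{\zeta-\gamma}/6$. Regularity and the tail bound of Lemma 1 imply

$$P(\|g_\ell\|>3M)\ge\ell^{-2\gamma}/3.$$

Since $2-\zeta\ge1/2$, Eq. (17) gives $\delta\ell^2\le T^{-\gamma}\ell^\zeta\le M$.

Fix an interval $I$ of length $r$ and an affine function $\lambda$. The interval contains $\lfloor r/\ell\rfloor$ pieces of length $\ell$ with disjoint interiors, and their tube events are independent. By Lemma 2, they all occur with probability at most

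$$(1-\ell^{-2\gamma}/6)^{\lfloor r/\ell\rfloor}\le\exp(-T^{5\gamma}).$$

W.o.p. this happens for no $I$ and no $\lambda$ with integer end values of modulus at most $T$.

If $w(I,t)\le M/2$ at a quiet time, rounding the optimal affine function would produce such a pair. Hence $w(I,t)>M/2\ge r^\zeta T^{-11\gamma}$. ∎

*Proof of Theorem 3.* In case (F), apply the last argument to an interval of length $\lfloor\xi\rfloor$ containing $x_0$, and use $W\ge w$. ∎

For $L\le2\xi^\zeta$, the root mean square width used in [3] has the same exponent as $W$. By the bounds above with $\kappa=1/4$, each interval of length $\lfloor\xi\rfloor$ contains a point with $|h-H|\ge c\,\xi^\zeta T^{-11\gamma}$. On a subinterval of length $\xi T^{-15\gamma}$ containing that point, $h$ is affine up to an error $\xi^\zeta T^{-12\gamma}$. The root mean square width is therefore at least $\xi^\zeta T^{-19\gamma}$.

### 3.5 Anomalous scaling

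*Proof of Theorem 2(c).* One may assume that the mean square slope is at most $\ln T$. Let $N$ be the largest power of two not exceeding $L$. Let $k$ be a power of two between $C_1\ln\ln T$ and $2C_1\ln\ln T$. For a dyadic interval $I\subset[0,N]$, let $d_I$ be the largest distance between $h$ and its chord on $I$.

Fix a dyadic length $r\in[\ln T,T^{\gamma/2}]$ and put

$$n=N/r,\qquad\ell=r/k,\qquad M=c_0\ell.$$

Then $M\ge1$ and $\delta\ell^2\le M$.

At the multiples of $r$, round $h$ to the nearest multiple of $M$, and interpolate linearly. In units of $M$, the absolute increments of this polygon sum to at most $Cnk\sqrt{\ln T}$. There are thus at most $T(Ck\sqrt{\ln T})^n$ possible polygons.

If $|I|=r$ and $d_I\le M/2$, then $k$ tube events occur along the polygon within $I$. By Lemma 2, the probability that this happens on half of the $n$ intervals, for some polygon, is at most

$$T\,(Ck\sqrt{\ln T})^n\,2^n\,(2/3)^{kn/2}\le Te^{-n}$$

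when $C_1$ is large. Since $n\ge T^{1/5}$, w.o.p. half of the intervals at each of $c\ln T$ scales have $d_I\ge c|I|/k$. Thus

$$\sum_Id_I^2/|I|\ge cN\ln T/k^2.\tag{19}$$

It remains to use an elementary case of the square function estimate of Jones [16]. Let $e_J$ be the distance between $h$ and its chord at the midpoint of a dyadic interval $J$. The Haar expansion of the slope gives

$$4\sum_Je_J^2/|J|\le\sum_x\bigl(h(x+1)-h(x)\bigr)^2.$$

Successive bisection bounds $d_I$ by the sum, over the generations $j\ge0$ of subintervals of $I$, of the largest $e_J$ in each. By the Cauchy–Schwarz inequality,

$$d_I^2\le C\sum_{j\ge0}2^{j/2}\sum_{J\subset I,\ |J|=2^{-j}|I|}e_J^2 .$$

Hence $\sum_Id_I^2/|I|\le C\sum_Je_J^2/|J|$, and Eq. (19) gives the claim. ∎

A logarithmic divergence of this kind is known for ground states in a Brownian potential [17]. Here it is a lower bound for a driven front.

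## 4 Discussion

### 4.1 Relation to simulations

The balance behind Eq. (8) is that of [3], and it resembles the one used for diffusion fronts in [18]. Across a front of width $\xi^\zeta$ the potential changes by $\xi^\zeta/H$. This equals the threshold fluctuation $\xi^{\zeta-2}$ when $\xi=H^{1/2}$.

The proof shows which potential enters this balance. No regularity of the instantaneous field is needed. It is the record $V$ that has a gradient of order $1/H$ and that stays close to $f_c$ at the front.

Within the model, the exponents depend neither on the transport coefficients nor on the driving. In particular, $\chi=3/2$ would require $\zeta=3/2$, contrary to the static simulations [2]. The argument for $3/2$ in [7] omits the dependence of the noise on the height. The simulations of [5–7] concern phase field models in which the front may recede, so the theorems do not apply to them directly.

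### 4.2 Avalanches and quiet times

The upper bound on $W$ holds at all late times. The lower bounds are proved at quiet times, and a front caught in the middle of an avalanche has not been shown to be equally rough.

Property (Q2), however, holds at all late times by Eq. (16), and it suffices for condition 2 of the tube event. Theorem 2(b) therefore extends to all such times if, at the scale $\ell$ used in its proof, $P(\min g_\ell<-\ell^{\zeta-\gamma})\ge\ell^{-2\gamma}$.

### 4.3 Limits of the description

The value of $\zeta$ is not determined here, and strict inequality $\zeta>1$ is not proved. The estimate $1.25$ of [2] refers to periodic lines, and using it for Eq. (6) assumes the usual independence of boundary conditions. It gives $\beta\approx0.31$, as observed in [3].

The upper bound on the width is sharp only for $L\lesssim\xi^\zeta$. In wider samples, undulations of long wavelength are not excluded, because a record makes only its own neighbourhood quiet.

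Finally, the front is single valued, its curvature is linearised, and it cannot recede. The phase field of [3] has none of these restrictions. As noted there, overhangs must intervene once the slopes become large. The theorems describe the scaling in the absence of that effect.

## 5 Conclusion

A non-receding front fed by conserved bulk transport drives itself to the depinning threshold. It does so accurately enough to acquire the static QEW roughness, in spite of its finite speed. In the stated range of sizes this establishes the relations $\chi=\zeta$, $\xi_\times=H^{1/2}$ and $\beta=\zeta/4$, together with the divergence of the local slopes. The main open steps are a matching upper bound for wide samples and the inclusion of receding motion.

## Appendix A: The Depinning Threshold

The construction uses superadditivity, as was done for activated random walk in [19]. The martingale and doubling arguments follow those of first passage percolation [20].

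Call the *gain* of a function on an interval its last slope minus its first. Let $S_n$ be the largest gain of a $0$-pinned function on $[0,n+1]$ with $g(0)=g(1)=0$. Then $|S_n|\le An$, and a maximiser has heights $O(n^2)$.

A maximiser can be continued through fresh columns. By shear symmetry, $\langle S_{n+n'}\rangle\ge\langle S_n\rangle+\langle S_{n'}\rangle$. Define

$$f_c=\lim_n\langle S_n\rangle/n=\sup_n\langle S_n\rangle/n.$$

As $|f_c|\le A$, comparison with parabolas of curvature $\pm2A$ gives $\|g_\ell\|\le A\ell^2$.

The line with equality in Eq. (4) has mean gain $n\langle a\rangle$. Consider a second line that gives up three units of slope in the first column and has equality afterwards. As long as its slope is the smaller one, it meets different nodes. With positive probability it therefore acquires the larger slope. Thus $f_c>\langle a\rangle$; compare [21].

**Concentration.** Reveal the columns from left to right. The effect of column $x$ is bracketed by replacing it with the constants $\pm A$. These two media are related by the shear $\varphi=2A(\cdot-x)_+$, which moves only unrevealed columns and changes the gain by $2A$. The Azuma–Hoeffding inequality gives

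$$P(|S_n-\langle S_n\rangle|>s)\le2e^{-s^2/2A^2n}.$$

For arbitrary starting data, round the first two heights down to integers. The function stays pinned if its first interior column is replaced by the constant $A+2$. By the same shear, this raises the mean optimal gain by at most a constant.

Put $s=\sqrt\ell\ln\ell$. A union bound now shows that, w.o.p., every $0$-pinned function in the box $[0,\ell]\times[-\ell^3,\ell^3]$ with $n$ interior columns has gain at most $\langle S_n\rangle+s$.

Applied to the two halves of a maximiser, this gives $\langle S_{2n}\rangle\le2\langle S_n\rangle+C\sqrt n\ln n$. Summing over doublings,

$$0\le nf_c-\langle S_n\rangle\le C\sqrt n\ln n.$$

**The clamped line.** At force $f_c$, a parabolic shear subtracts $nf_c$ from the gains. W.o.p., all $f_c$-pinned functions in the box thus have gain at most $s$ on every subinterval. Comparing slopes before and after the minimum of $g_\ell$ gives $g_\ell\ge-s\ell$.

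W.o.p. there is also an $f_c$-pinned function that starts horizontally at a prescribed height $p$ and has total gain at least $-Cs$. By the upper bound on gains, its slopes lie in $[-(C+1)s,s]$. For $p=(C+1)s\ell$ it stays in $[0,2p]$, and so it lies above $g_\ell$. Hence

$$\|g_\ell\|\le C\ell^{3/2}\ln\ell\quad\text{w.o.p.}\tag{20}$$

By Eq. (5), the displacement of a long clamped line changes sign at $f_c$, which identifies $f_c$ as the threshold.

## Appendix B: Fluctuations of the Clamped Line

*Proof of Lemma 2.* Let $P_1$ and $P_2$ be the probabilities of conditions 1 and 2. Condition 1 implies $g[I,\lambda-M,f_c-\delta]\le\lambda+M$. By Eq. (5),

$$P_1\le P(\max g_\ell\le3M),\qquad P_2\le P(\min g_\ell\ge-3M).$$

The tube event has probability at most $(P_1+P_2)/2$, which proves the first claim.

The second claim follows the idea of [13]. Given the offsets $o_x$, condition 1 depends on at most $C\ell M$ node values. Shifting one of them by $v$ costs a squared Hellinger distance of at most $Cv^2$, by the assumption on the density. Shifting all of them therefore changes any probability by at most $Cv\sqrt{\ell M}$.

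Take $v=\delta+54M/\ell^2$. The shift turns condition 1 into the same condition at the force $f_c+54M/\ell^2$. At that force the parabola in Eq. (5) reaches a height of at least $6M$. The shifted condition thus has probability at most $P(\min g_\ell\le-4M)\le1-P_2$. Therefore

$$P_1+P_2\le1+C(M/\ell)^{3/2}\le4/3$$

for $M\le c_0\ell$. ∎

*Proof of Lemma 1.* Take $\delta=0$, $\lambda=0$ and $M=c_0\ell$. Both $P_1$ and $P_2$ are then at least $P(\|g_\ell\|\le M)$. This probability is therefore at most $2/3$, and $\zeta\ge1$.

Let $\zeta_+$ be the infimum of all $z$ such that $\|g_\ell\|\le\ell^z$ w.o.p. By Eq. (20) and the deterministic bound, $\zeta\le\zeta_+\le3/2$. Suppose that $\zeta_+>\zeta$, and put

$$\vartheta=(\zeta_+-\zeta)/20,\qquad\omega=\vartheta(\zeta_+-1)/2.$$

Cut $[0,N]$ into $K$ pieces with lengths within one unit of $\ell=N/K$, where $K\asymp\ell^\vartheta$. Let $J_j$ be the union of pieces $j$ and $j+1$. Let $d_j$ be the largest distance between $g_N$ and its chord on $J_j$. The chord slopes of consecutive pieces differ by at most $3d_j/\ell$, and $g_N$ vanishes at both ends. Hence

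$$\|g_N\|\le5K\sum_jd_j.\tag{21}$$

The restriction of $g_N$ to $J_j$ is the clamped line for its own end values, since otherwise $g_N$ could be lowered. These random end values are handled by a union bound, a device also used in [22].

Put $M=\ell^{\zeta_+-\vartheta}$ and $M_+=\ell^{\zeta_++\omega}$. W.o.p. $\|g_N\|\le\ell^{2\vartheta}M_+$. This range is covered by at most $\ell^{4\vartheta}$ multiples of $M$.

Call $J_j$ *bad* if, for some pair of these multiples as end values, its clamped line at $f_c$ departs from the chord by more than $M$. By Eqs. (5) and (6) and Markov's inequality,

$$P(J_j\text{ is bad})\le C\ell^{8\vartheta}\,\ell^{\zeta+\vartheta}/M=C\ell^{-10\vartheta}\le1/K.$$

These events are independent for even $j$, and also for odd $j$. So w.o.p. at most $\ln^2\ell$ intervals are bad. W.o.p. none of the lines considered departs from its chord by more than $M_+$.

By monotonicity in the end values, $d_j\le2M$ on good intervals and $d_j\le2M_+$ on bad ones. Equation (21) gives, w.o.p.,

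$$\|g_N\|\le10K^2M+10KM_+\ln^2\ell\le C\ell^{\zeta_++\vartheta+\omega}\ln^2\ell.$$

But $N^{\zeta_+}\asymp\ell^{\zeta_++\vartheta+2\omega}$ with $\omega>0$, which contradicts the definition of $\zeta_+$. Hence $\zeta_+=\zeta$. ∎
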